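\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\title{Extremal Statistics of the Eigenvectors of the Quantum Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a deterministic $N\times N$ unitary matrix with flat entries, such as the discrete Fourier transform, and let $D$ be a diagonal matrix of independent uniform phases. We prove that the extremes of quadratic forms of the eigenvectors of $SD$ follow the same laws as for independent Gaussian vectors, for diagonal observables of arbitrary rank. We obtain Gumbel and Weibull limits, also for the largest and smallest entries of one eigenvector and of the whole eigenbasis. For prime $N$ the results transfer to the quantum kicked rotor with its usual cosine potential, averaged over large kick strengths. In this regime they prove the laws found numerically by Lakshminarayan, Tomsovic, Bohigas and Majumdar. Along the way we prove eigenstate thermalization at the optimal rate for every deterministic observable.
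\end{abstract}

\noindent\emph{Keywords and phrases:} kicked rotor, quantum chaos, extreme value statistics, Gumbel distribution, Weibull distribution, eigenstate thermalization

\tableofcontents

\section{Introduction}

\subsection{Overview.}

The quantum kicked rotor on the torus is the quantization of Chirikov's standard map. It is the $N\times N$ unitary matrix $U_\kappa=S^{\mathrm{rot}}D_\kappa$, where $D_\kappa$ is diagonal and, for $0\le x,y<N$,
\begin{equation}\label{eq:rotor}
S^{\mathrm{rot}}_{xy}=\frac1N\sum_{n=0}^{N-1}e^{-\ii\pi(n+\alpha')^2/N}\,e^{2\pi\ii(n+\alpha')(x-y)/N},\qquad
(D_\kappa)_{yy}=\exp\Big(\frac{\ii\kappa N}{2\pi}\cos\frac{2\pi(y+\alpha)}{N}\Big).
\end{equation}
Here $\kappa$ is the kick strength, and the Bloch phases $\alpha,\alpha'$ control parity and time reversal. Lakshminarayan, Tomsovic, Bohigas and Majumdar \cite{LTBM} computed the largest and smallest entries of the eigenvectors $u_i$ in the strongly chaotic regime. They found the Gumbel and Weibull laws which they had derived for a uniform vector on the sphere. Erd\H{o}s and McKenna \cite{EM} extended the random-matrix side of this comparison to the variables
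\begin{equation}\label{eq:variables}
\max_i\ip{u_i,A_Nu_i}\qquad\text{and}\qquad\max_i|\ip{u_i,A_Nu_i}|,
\end{equation}
for a Haar-distributed basis and observables of rank $\ll N^{1/2}$. They suggested that these be studied numerically for the rotor \cite[Remark 2.8]{EM}. We prove all these laws for the rotor itself, with observables that are functions of position. Here is a sample.

\begin{thm}\label{thm:intro}
Let $e^{2\pi\ii\alpha}$ be transcendental and $0<\alpha'<1$. Put $\beta=1$ if $\alpha'=1/2$ and $\beta=2$ otherwise. Let $A_N=\diag(a_1,\dots,a_k,0,\dots,0)$, where the $a_j$ are fixed nonzero reals whose maximum $a$ is positive and has multiplicity $m$. Let $u_1,\dots,u_N$ be orthonormal eigenvectors of $U_\kappa$, with $\kappa$ uniform in $[0,\kappa_{\max}]$. If first $\kappa_{\max}\to\infty$ and then $N\to\infty$ along the primes, then
\begin{equation}\label{eq:fixedrank}
\frac{\beta N}{2a}\max_i\ip{u_i,A_Nu_i}-\log N+\Big(1-\frac{\beta m}2\Big)\log\log N+\log\bigg(\Gamma\Big(\frac{\beta m}2\Big)\prod_{a_j\ne a}\Big(1-\frac{a_j}a\Big)^{\beta/2}\bigg)\to\Lambda
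\end{equation}
in distribution, where $\P(\Lambda\le x)=\exp(-e^{-x})$.
\end{thm}

The order of the limits is essential to the proof, and we obtain nothing for fixed $\kappa$. The first limit turns the kick into $N$ independent phases. Almost all of the paper is therefore about the matrix $U=SD$, where $S$ is deterministic and $D$ is a diagonal matrix of independent phases. We show that finitely many diagonal quadratic forms of finitely many of its eigenvectors behave as they do for Gaussian vectors, with a small \emph{relative} error. This controls events of polynomially small probability, which is what extreme values require.

\subsection{Previous results on extremal statistics of random-matrix eigenvectors.}

For Haar matrices, besides \cite{LTBM,EM}, Jiang \cite{Jiang} found the Gumbel law of the largest entry. For Wigner matrices, Bourgade and Yau \cite{BY} proved that eigenvector entries are asymptotically Gaussian, and Benigni and Lopatto \cite{BL} proved delocalization with sharp constants. Gumbel laws for the largest entry were obtained recently by Bao, Bucht and Schnelli \cite{BBS} at the spectral edge, and by Osman \cite{Osman} throughout the spectrum. Osman also treats the largest entry of the whole eigenbasis, under a four-moment condition in the real case. Eigenstate thermalization for Wigner matrices is due to Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES}, and its optimal form throughout the spectrum to Cipolloni, Erd\H{o}s and Henheik \cite{CEH}.

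These proofs use of order $N^2$ independent variables. The distributional results add a small Gaussian matrix, or replace the entries one at a time. Neither step is available for $SD$. It contains only $N$ random variables, and resampling a single one changes the eigenvectors at order one.

\subsection{Previous results on eigenvectors of quantum maps.}

Quantum ergodicity for maps \cite{BDB} controls $\ip{u_i,Au_i}$ for most $i$ and a fixed smooth observable, but says nothing about fluctuations or extremes. The use of random phases to model the rotor goes back to Fishman, Grempel and Prange \cite{FGP}. Tanner \cite{Tanner} studied the ensembles $SD$ in general, with the Fourier matrix as one example. They also describe quantum graphs with incommensurate lengths \cite{BG}, by the equidistribution argument that we use in Section~\ref{sec:rotor}. Gnutzmann, Keating and Piotet \cite{GKP} derived Gaussian eigenvector statistics for such graphs by a non-rigorous supersymmetric method. See \cite{BGn} for a recent survey and \cite{MO} for rigorous results on mesoscopic eigenvalue statistics. Recent work on diagonal disorder in the Anderson model \cite{OA1,OA2} concerns the spectral type and the eigenvalue statistics. We know of no earlier proof of an extreme value law for the eigenvectors of $SD$ or of $U_\kappa$.

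\subsection{Organization and notation.}

Section~\ref{sec:results} states the results and reduces the limit theorems to an approximate integration by parts formula, Proposition~\ref{prop:ibp}. Section~\ref{sec:closing} analyses a martingale obtained by revealing the phases one at a time. Section~\ref{sec:eigen} converts the outcome into eigenvector estimates, and Section~\ref{sec:rotate} uses them to prove Proposition~\ref{prop:ibp}. Section~\ref{sec:rotor} returns to the rotor.

Inner products are antilinear in the first argument. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|A\|_2=(\Tr A^*A)^{1/2}$, and
\[
\mathring A=A-N^{-1}\Tr A,\qquad \|A\|_*=\|A\|_2+|\Tr A|.
\]
The entrywise product is $\circ$. The standard basis is $(e_a)$, and $E_a=e_ae_a^*$. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-M})$ for every $M$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every $\epsilon>0$, $|X|\le N^\epsilon Y$ with overwhelming probability, uniformly in all indices and observables. We write $X\lesssim Y$ for $|X|\le(\log N)^CY$. Throughout, $N$ is large.

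\section{Results}\label{sec:results}

\subsection{Main result.}

Let $J$ be the $N\times N$ matrix with all entries $1/N$.

\begin{ass}\label{ass}
The deterministic unitary matrix $S=S_N$ satisfies, for a constant $C_0$,
\[
\max_{a,b}|S_{ab}|\le C_0N^{-1/2},\qquad\|S\circ\bar S-J\|\le C_0N^{-1/2}\log N .
\]
Moreover, either $S=S^T$, in which case $\beta=1$, or $\|S\circ S^*\|\le1-1/C_0$, in which case $\beta=2$.
\end{ass}

For example, this holds for every symmetric unitary matrix with $|S_{ab}|=N^{-1/2}$, such as the Fourier and Walsh matrices. The assumption is in force from now on.

Let $\phi_1,\dots,\phi_N$ be independent and uniform in $\R/4\pi\Z$. Set $D^{1/2}=\diag(e^{\ii\phi_a/2})$ and $U=SD$. The spectrum of $U$ is almost surely simple (Lemma~\ref{lem:count}). We label the eigenvalues $e^{\ii\theta_i}$ and unit eigenvectors $u_i$ \emph{in uniformly random order}, and put
\[
\psi_i=\sqrt N\,D^{1/2}u_i .
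\]
These are eigenvectors of $D^{1/2}SD^{1/2}$, and $\ip{\psi_i,A\psi_j}=N\ip{u_i,Au_j}$ for diagonal $A$. If $\beta=1$ this matrix is symmetric, and we take the $\psi_i$ real, with independent uniform signs. If $\beta=2$ we give them independent uniform phases. Independently, let $g_1,g_2,\dots$ be i.i.d.\ standard Gaussian vectors of length $N$, real if $\beta=1$ and complex if $\beta=2$, with $\E|g_i(a)|^2=1$.

\begin{thm}\label{thm:main}
There is an absolute constant $\sigma>0$ with the following property. Let $A_N$ be real diagonal matrices of any rank, and set $Q_i=\Tr A_N+\ip{g_i,\mathring A_Ng_i}$. Let $c_N>0$ and $d_N$ be deterministic, with $c_N\|\mathring A_N\|_2\le N^\sigma$.
\begin{enumerate}
\item If $c_N\max_{i\le N}Q_i+d_N$ converges in distribution, then $c_N\max_iN\ip{u_i,A_Nu_i}+d_N$ has the same limit.
\item If $c_N\max_{i\le N}|Q_i|+d_N$ converges in distribution, then $c_N\max_iN|\ip{u_i,A_Nu_i}|+d_N$ has the same limit.
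\end{enumerate}
\end{thm}

This follows from a comparison with relative error.

\begin{thm}\label{thm:compare}
There is an absolute constant $\sigma_1>0$ with the following property. Fix $p,r,M$. Let $A_1,\dots,A_r$ be real diagonal matrices with $\|A_l\|_*\le1$. Let $f:\R^{p\times r}\to(0,1]$ be smooth, with all first and second partial derivatives bounded pointwise by $N^{\sigma_1}f$. Then, uniformly in these data,
\[
\E f\big((\ip{\psi_s,A_l\psi_s})_{s\le p,\,l\le r}\big)=\big(1+O(N^{-\sigma_1})\big)\,\E f\big((\ip{g_s,A_lg_s})_{s\le p,\,l\le r}\big)+O(N^{-M}).
\]
\end{thm}

One input is of independent interest. It is the bound proved for Wigner matrices in \cite{CEH}.

\begin{thm}\label{thm:eth}
For every deterministic matrix $A$, diagonal or not,
\[
\max_{i,j}\big|N\ip{u_i,Au_j}-\delta_{ij}\Tr A\big|\prec\|\mathring A\|_2 .
\]
In particular $|\psi_i(a)|\prec1$.
\end{thm}

The rate is optimal, since the squares of the $N^2$ quantities on the left sum to $N^2\|\mathring A\|_2^2$.

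\begin{rem}
Theorem~\ref{thm:main} cannot hold for all Hermitian observables. The eigenvalue equation gives $|\ip{Se_a,u_i}|=|u_i(a)|$, so the quadratic form of $E_a-SE_aS^*$ vanishes on every eigenvector.
\end{rem}

\subsection{Corollaries and physical application.}

\begin{thm}\label{thm:laws}
The eigenvectors of $U=SD$ satisfy the following as $N\to\infty$.
\begin{enumerate}
\item Let $A_N=\diag(a_1,\dots,a_k,0,\dots,0)$ with fixed nonzero reals $a_j$. If $\max_ja_j>0$, then \eqref{eq:fixedrank} holds. If all $a_j<0$, then for $x>0$
\[
\P\Big(N^{1+\frac2{\beta k}}\max_i\ip{u_i,A_Nu_i}\le-x\Big)\to\exp\bigg(-\frac{(\beta x/2)^{\beta k/2}}{\Gamma(1+\beta k/2)\prod_j|a_j|^{\beta/2}}\bigg).
\]
\item Let $A_N$ be real diagonal with $0<\|\mathring A_N\|\le N^{-\epsilon}\|\mathring A_N\|_2$ for some $\epsilon>0$, for instance a projection of rank between $N^{3\epsilon}$ and $N/2$. Then
\[
\frac{\sqrt{\beta\log N}}{\|\mathring A_N\|_2}\max_iN\ip{u_i,\mathring A_Nu_i}-2\log N+\frac12\log(4\pi\log N)\to\Lambda\quad\text{in distribution.}
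\]
\item Let $\mathcal S$ be either the family of the $n=N$ intensities $N|u_1(a)|^2$ of a randomly chosen eigenvector, or the family of all $n=N^2$ intensities $N|u_i(a)|^2$. Then
\[
\frac\beta2\max\mathcal S-\log n+\Big(1-\frac\beta2\Big)\log\log n+\log\Gamma\Big(\frac\beta2\Big)\to\Lambda\quad\text{in distribution,}
\]
and $\P(n^{2/\beta}\min\mathcal S\ge x)\to\exp\big(-(\beta x/2)^{\beta/2}/\Gamma(1+\beta/2)\big)$ for $x>0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:rotor}
Let $\alpha,\alpha',\beta$ be as in Theorem~\ref{thm:intro} and let $N$ be a large prime. Then $S^{\mathrm{rot}}$ satisfies Assumption~\ref{ass} with this $\beta$. If $\kappa$ is uniform in $[0,\kappa_{\max}]$ and $\kappa_{\max}\to\infty$, the randomly labelled eigenprojections $(u_iu_i^*)_i$ of $U_\kappa$ converge in distribution to those of $S^{\mathrm{rot}}D$. Consequently Theorems~\ref{thm:main} and \ref{thm:laws} hold for the kicked rotor when first $\kappa_{\max}\to\infty$ and then $N\to\infty$ along the primes.
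\end{thm}

This contains Theorem~\ref{thm:intro}. Part 3 of Theorem~\ref{thm:laws}, with $\beta=2$ and $n=N$, gives the two laws observed in \cite{LTBM}.

\subsection{Main steps in the proof of Theorem~\ref{thm:main}.}

We show that the $\psi_s$ satisfy the Gaussian integration by parts formula, up to an error proportional to the test function and its gradient. Let $\Omega=\{1\}$ if $\beta=1$ and $\Omega=\{1,\ii\}$ if $\beta=2$. Fix $p$ and $r$, real diagonal matrices $A_l$ with $\|A_l\|_*\le1$, and sites $b_l$, for $l\le r$. For $s\le p$ let $\mathcal Q_s$ be the list of vectors
\[
A_l\psi_s,\qquad A_lg_s,\qquad\omega e_{b_l}\qquad(l\le r,\ \omega\in\Omega).
\]
We view them as vector fields in the variable $\psi_s$. Thus $\dv q=\beta\Tr A_l$ for the first kind and $\dv q=0$ for the others. Gradients refer to the real inner product $\re\ip{\cdot,\cdot}$.

\begin{prop}\label{prop:ibp}
There is an absolute constant $\sigma_0>0$ with the following property. Let $F$ be a smooth real function of $(\psi_s,g_s)_{s\le p}$ whose gradients in $\psi_s$ have the form $\nabla_sF=\sum_{q\in\mathcal Q_s}F_{s,q}\,q$ with real functions $F_{s,q}$. Suppose that $F^\#=|F|+\sum_{s,q}|F_{s,q}|$ is bounded by a fixed power of $N$. Then for $s\le p$, $q\in\mathcal Q_s$ and every $M$,
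\[
\Big|\E\Big[\re\ip{\nabla_sF,q}+\big(\dv q-\beta\re\ip{\psi_s,q}\big)F\Big]\Big|\le N^{-\sigma_0}\,\E F^\#+O(N^{-M}).
\]
\end{prop}

The proof occupies Sections~\ref{sec:closing}--\ref{sec:rotate}. We build an almost divergence-free vector field on the torus of phases which rotates two nearby eigenvectors into each other and leaves finitely many others almost fixed. Rotations of this kind also drive the eigenvector flow of \cite{BY}, where they come from added Gaussian noise. Here the $N$ phases have to produce them.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We use the standard Gaussian interpolation. Let $\psi_s^t=\psi_s\cos t+g_s\sin t$, and evaluate $f$ and its partial derivatives $f_{sl}$, $f_{sl,s'l'}$ at $(\ip{\psi^t_s,A_l\psi_s^t})_{s,l}$. Then
\[
\frac{d}{dt}\E f=2\sum_{s,l}\E\Big[f_{sl}\,\re\ip{-\psi_s\sin t+g_s\cos t,\,A_l\psi^t_s}\Big].
\]
Put $w_{sl}=\E\big[2\sum_{l'}f_{sl,sl'}\re\ip{A_{l'}\psi_s^t,A_l\psi^t_s}+\beta f_{sl}\Tr A_l\big]$. Gaussian integration by parts gives
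\[
\beta\,\E\big[f_{sl}\re\ip{g_s,A_l\psi_s^t}\big]=w_{sl}\sin t.
\]
Proposition~\ref{prop:ibp}, applied to $F=f_{sl}$ with $q=A_l\psi_s$ and with $q=A_lg_s$, gives
\[
\beta\,\E\big[f_{sl}\re\ip{\psi_s,A_l\psi_s^t}\big]=w_{sl}\cos t+O\big(N^{\sigma_1-\sigma_0}\E f+N^{-M}\big).
\]
The main terms cancel. Take $\sigma_1=\sigma_0/2$ and apply Gronwall's lemma on $[0,\pi/2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\|\mathring A_N\|_2=1$. Let $Y_i=N\ip{u_i,A_Nu_i}=\Tr A_N+\ip{\psi_i,\mathring A_N\psi_i}$. Let $\lambda=N^{\sigma_1/3}$ and $f_x(y)=(1+e^{-\lambda(y-x)})^{-1}$, so that $|f_x'|,|f_x''|\le\lambda^2f_x$. We claim that for every sequence $x=x_N$
\begin{equation}\label{eq:products}
\E\prod_i\big(1-f_x(Y_i)\big)-\E\prod_i\big(1-f_x(Q_i)\big)\to0 .
\end{equation}
Pass to a subsequence along which $N\E f_x(Q_1)\to\mu\in[0,\infty]$. Suppose $\mu<\infty$. The $p$-th elementary symmetric polynomial of the $f_x(Y_i)$ has mean $\binom Np\E\prod_{s\le p}f_x(Y_s)$, which tends to $\mu^p/p!$ by Theorem~\ref{thm:compare}. By the Bonferroni inequalities both terms in \eqref{eq:products} tend to $e^{-\mu}$. If $\mu=\infty$, we can raise $x$ so as to obtain any finite value of $\mu$. This only increases the products, so both terms tend to $0$.

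The product $\prod_i(1-f_x(y_i))$ is at least $1-1/N$ if $\max_iy_i\le x-2\lambda^{-1}\log N$. It is at most $N^{-2}$ if $\max_iy_i\ge x+2\lambda^{-1}\log N$. Hence, uniformly in $x$,
\[
\P(\max_iY_i\le x)\le\P(\max_iQ_i\le x+4\lambda^{-1}\log N)+o(1),
\]
and the same holds with $Y$ and $Q$ exchanged. This proves part 1 with $\sigma=\sigma_1/4$. For part 2 only $x\ge0$ matters, and we use $f_x(y)+f_x(-y)\le1$ in place of $f_x(y)$.
\end{proof}

\subsection{The Weibull case and the proof of Theorem~\ref{thm:laws}.}

The Weibull laws live on scales finer than $N^{-\sigma}$ and need a separate argument.

\begin{lem}\label{lem:weibull}
Fix $d$ and $C$. Let $x_1,\dots,x_d$ be distinct real coordinates $\re\ip{\omega e_a,\psi_s}$, with $\omega\in\Omega$, and let $\tau\to\infty$ with $\tau\le N^C$. Then the law of $(\tau x_j^2)_{j\le d}$, multiplied by $\tau^{d/2}$, converges vaguely on $[0,\infty)^d$. The limit is the same absolutely continuous measure as for the coordinates of the $g_s$. The sites $a$ may depend on $N$.
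\end{lem}

\begin{proof}
Fix $w_j>0$ and let $H=\exp(-t\sum_jw_jx_j^2)$ for $0\le t\le\tau$. Apply Proposition~\ref{prop:ibp} to $F=x_jH$, with $q$ the direction of $x_j$. This gives
\[
(\beta+2tw_j)\,\E[x_j^2H]=\E H+O(N^{-\sigma_0})\,\E\big[H\big(1+(1+t)\|x\|^2\big)\big]+O(N^{-M}).
\]
Summing over $j$ shows that $(1+t)\E[\|x\|^2H]=O(\E H+N^{-M})$. Therefore
\[
\frac d{dt}\E H=-\big(1+O(N^{-\sigma_0})\big)\sum_j\frac{w_j}{\beta+2tw_j}\,\E H+O(N^{-M}).
\]
Integrating from $t=0$ gives $\E H=(1+o(1))\prod_j(1+2\tau w_j/\beta)^{-1/2}$ at $t=\tau$. The product is the Gaussian value, and the continuity theorem for Laplace transforms concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
For Gaussian vectors, part 1 is \cite[Lemmas 4.1--4.3]{EM}; a complex form is a real one with each $a_j/2$ repeated twice. Part 3 for Gaussian vectors is the case $k=1$ with $n$ samples. In part 2, the cumulant of order $j\ge3$ of $\ip{g_i,\mathring A_Ng_i}/\|\mathring A_N\|_2$ is at most $j!\,(CN^{-\epsilon})^{j-2}$ in modulus, and the variance is $2/\beta$. Its tail is therefore asymptotic to the normal tail in the range $O(\sqrt{\log N})$ \cite[Lemma 2.3]{SS}, which gives the stated limit for Gaussian vectors.

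For fixed rank, $Q_i=\ip{g_i,A_Ng_i}+O_\prec(N^{-1/2})$. So the Gumbel laws in parts 1 and 2 follow from Theorem~\ref{thm:main}. For $\max\mathcal S$, repeat the proof of that theorem. By Theorem~\ref{thm:compare} with the observables $E_a/2$, each term of each elementary symmetric polynomial has its Gaussian mean up to a uniform factor $1+o(1)$ and an error $O(N^{-M})$.

For the Weibull laws, count the $i$ with $N\ip{u_i,A_Nu_i}>-xN^{-2/(\beta k)}$, respectively the members of $\mathcal S$ below $xn^{-2/\beta}$. By Lemma~\ref{lem:weibull} all factorial moments of these counts have the same limits as for Gaussian vectors. These are the moments of a Poisson law.
\end{proof}

\section{Closing the Sites One at a Time}\label{sec:closing}

\subsection{Preliminaries.}

Order the $N$ sites uniformly at random, independently of everything else. At stage $k$, the set $I=I_k$ of the last $k$ sites is \emph{open} and the other sites are \emph{closed}. Let $\Pi=\Pi_k$ be the projection onto $I_k$ and let $D_k=D(1-\Pi_k)$. Let $\E_k$ be the expectation conditioned on the list of closed sites and their phases. The stage decreases from $N$ to $K_*=\lceil N^\gamma\rceil$, where $\gamma>0$ is fixed and arbitrarily small. In the step from $k$ to $k-1$ we close a uniform site $c\in I$, with an independent uniform phase $d=e^{\ii\phi_c}$. We usually omit the index $k$, mark stage $k-1$ by a prime, and write $\E_d$ for the average over $d$ alone.

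A \emph{system} is a matrix $V=zS$ or $V=zS^T$ with $|z|=1$, and $z$ is its \emph{energy}. We set
\[
G=(V^*-D_k)^{-1},\qquad W=\Pi G\Pi .
\]
At stage $N$ we have $G=V$. Transposing $V$ transposes $G$. As long as $|G_{cc}|<1$, the next inverse exists, and
\begin{equation}\label{eq:step}
G'=G+\tau GE_cG,\qquad\tau=\frac d{1-dG_{cc}} .
\end{equation}
Since $GV^*=1+GD_k$ and $V$ is unitary, $GG^*=(1+GD_k)(1+GD_k)^*$. This is the Ward identity
\begin{equation}\label{eq:ward}
Z:=G\Pi G^*=1+GD_k+D_k^*G^* .
\end{equation}
In particular $W$ is unitary on $I$. It is the scattering matrix of the open sites. The map $W\mapsto W'$ is the classical rule for closing a scattering channel, and it is also the projection between unitary groups studied in \cite{Neretin}. By \eqref{eq:step},
\begin{equation}\label{eq:R}
G'\Pi'=GR,\qquad R=(1+\tau E_cW)\Pi' .
\end{equation}

Different systems are distinguished by superscripts; no matrix powers occur in this section. For two systems put
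\[
P=W^1\circ\overline{W^2},\qquad v=P\one,\qquad x=\frac1k\sum_{a\in I}v_a .
\]
Then $\|P\|$, $|v_a|$ and $|x|$ are at most $1$. Expanding in powers of $d$ shows that every nonempty product of $\tau$'s has mean zero, and that $\E_d\,\tau_1\bar\tau_2=1/(1-P_{cc})$. Multiplying out,
\begin{equation}\label{eq:RR12}
R^1R^{2*}=\Pi+\tau_1E_cW^1\Pi'+\bar\tau_2\Pi'W^{2*}E_c+\zeta E_c,\qquad\zeta=\tau_1\bar\tau_2(v_c-P_{cc})-1,\qquad\E_d\,\zeta=\frac{v_c-1}{1-P_{cc}} .
\end{equation}
For a single system, $v_c=1$ and $|\tau|^2(1-|W_{cc}|^2)=1+2\re(\tau W_{cc})$, so
\begin{equation}\label{eq:RR}
RR^*=\Pi+\tau E_cW+\bar\tau W^*E_c .
\end{equation}

All concentration estimates in this section come from one lemma. Let $\Delta_k$ be a scalar, vector or matrix of dimensions at most $N$, determined by the steps down to $k\to k-1$. We say that it has \emph{size} $\alpha_k$ if
\[
\|\Delta_k\|\le\alpha_k,\qquad\|\E_k\Delta_k\Delta_k^*\|,\ \|\E_k\Delta_k^*\Delta_k\|\le\alpha_k^2/k,\qquad\|\E_k\Delta_k\|\le\alpha_k/k .
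\]
By the \emph{$\ell^1$ and $\ell^2$ norms} of an increment we mean those of the sequence $(\sup_d\|\Delta_k\|)_{c\in I}$. An $\ell^2$ bound $\alpha_k$ gives the conditions on the norm and the second moments. An $\ell^1$ bound $\alpha_k$ gives all the conditions. We call an increment \emph{centered} if $\E_d\Delta_k=0$.

\begin{lem}\label{lem:mart}
Let $Y_{k-1}=\varrho_kY_k+\Delta_k$ for $k\le k_0$, with scalars satisfying $|\varrho_k|\le1$ and $|1-\varrho_k|\le2/k$. Suppose that $\Delta_k$ has size $\alpha_k$, where $\alpha_k$ is deterministic and nonincreasing in $k$. Then with overwhelming probability, for all $K$,
\[
\Big\|Y_K-Y_{k_0}\prod_{K<k\le k_0}\varrho_k\Big\|\le3\alpha_K(\log N)^3 .
\]
\end{lem}

\begin{proof}
The matrix Freedman inequality \cite[Corollary 1.3]{Tropp} concerns a $d_1\times d_2$ matrix martingale whose increments have norm at most $b$ and whose two predictable quadratic variations have norm at most $s^2$. It says that the norm of the martingale reaches $t$ with probability at most $(d_1+d_2)\exp(-t^2/(2s^2+2bt/3))$. Apply it to $\Delta_k-\E_k\Delta_k$, $k>K$, with $b=2\alpha_K$ and $s^2=\alpha_K^2\log N$. The conditional means sum to at most $\alpha_K\log N$. So all partial sums of these $\Delta_k$ are at most $\alpha_K(\log N)^2$. Now sum by parts: the weights $\prod_{K<j<k}\varrho_j$ are bounded by $1$ and have total variation at most $2\log N$.
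\end{proof}

If the size bounds hold only up to a stopping time, we apply the lemma to the stopped process. In particular, we may use any bound already known to hold at all stages with overwhelming probability.

\subsection{The matrices stay flat.}

Call two systems \emph{parallel} if one is a scalar multiple of the other. This is always so when $\beta=1$. Let $J_k$ be the projection onto the constant vectors on $I_k$, and put $m=m_k=(\log N)^8/k$.

\begin{prop}\label{prop:flat}
For fixed energies the following hold with overwhelming probability, for all $k\ge K_*$.
\begin{enumerate}
\item $G$ exists, and $|G_{ab}|^2\le m$ for all sites $a,b$.
\item $\|P-xJ_k\|\lesssim k^{-1/2}$ for parallel systems, and $\|P\|\lesssim k^{-1/2}+(k/N)^{1/2}$ otherwise.
\item If $V^1,V^2$ are multiples of $S$ and $k\le\sqrt N$, there is a random scalar $\mathsf y_k=O(1/k)$ such that, for all sites $a,b,a',b'$,
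\[
\sum_{e\in I}G^1_{ae}G^1_{eb}\overline{G^2_{a'e}G^2_{eb'}}-\math\mathsf y_k\big(\delta_{aa'}\delta_{bb'}+1_{\beta=1}\delta_{ab'}\delta_{ba'}\big)\lesssim k^{-3/2}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We treat together the systems $z_1S$, $z_2S$, their transposes, and all pairs of these. Stop at the first stage where one of the following bounds fails:
\begin{equation}\label{eq:apriori}
\begin{gathered}
\max_{a,b}|G_{ab}|^2\le m,\qquad\max_a\sum_{e\in I}|G_{ae}|^4\le\frac{C_0^4+7}k,\\
\|P-xJ_k\|\le k^{-1/3}\ \ \text{(parallel pairs)},\qquad\|(\Pi-P)^{-1}\|\le2C_0\ \ \text{(other pairs)}.
\end{gathered}
\end{equation}
They hold at $k=N$. We will prove them, with overwhelming probability, up to and including the stopping time, so the process never stops. Before the stopping time, $|\tau|\le2$, and $\sum_{e\in I}|G_{ae}|^2=1+O(\sqrt m)$ by \eqref{eq:ward}.

\emph{Step 1: the increment of $P$.} We have $P'=\Pi'(P+\Xi)\Pi'$, where
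\[
\Xi_{ab}=\tau_1W^1_{ac}\overline{W^2_{ab}}W^1_{cb}+\bar\tau_2\overline{W^2_{ac}}\,W^1_{ab}\overline{W^2_{cb}}+\tau_1\bar\tau_2P_{ac}P_{cb},\qquad\E_d\,\Xi=\frac{PE_cP}{1-P_{cc}} .
\]
The key point is that each of the first two terms is a unitary matrix multiplied on both sides by small diagonal matrices. Using Cauchy--Schwarz for the third term, we get
\[
|\ip{f,\Xi f'}|^2\le C\sum_a\big(|W^1_{ac}|^2+|W^2_{ac}|^2\big)|f_a|^2\ \sum_b\big(|W^1_{cb}|^2+|W^2_{cb}|^2\big)|f'_b|^2 .
\]
For unit vectors, each of the two sums is at most $2m$, and its average over $c$ is $2/k$. Hence
\begin{equation}\label{eq:Xi}
\|\Xi\|\le Cm,\qquad\|\E_k\Xi\Xi^*\|+\|\E_k\Xi^*\Xi\|\le Cm/k .
\end{equation}
The same argument gives \eqref{eq:Xi} for the centered matrix $\tilde\Xi=\Pi'(\Xi-\E_d\Xi)\Pi'$.

\emph{Step 2: pairs that are not parallel.} Let $T=(\Pi-P)^{-1}$ on $I$. The matrix $\Pi'-\Pi'(P+\E_d\Xi)\Pi'$ is the Schur complement of the $(c,c)$ entry in $\Pi-P$, so its inverse is $\Pi'T\Pi'$. Thus $\|T'\|\le C$ and
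\[
T'=\Pi'\big(T+T\tilde\Xi T+T\tilde\Xi T'\tilde\Xi T\big)\Pi' .
\]
By \eqref{eq:Xi} the last two terms have size $C\sqrt m$. Indeed the first is centered, and the mean of the second is $O(m/k)$ by Cauchy--Schwarz. The projections are nested, so they can all be applied at the end. Lemma~\ref{lem:mart} gives $\|T_k-\Pi_kT_N\Pi_k\|\lesssim k^{-1/2}$. Since $\|T_N\|\le C_0$, this proves the last bound in \eqref{eq:apriori}. The rows of $T_N-1=P_NT_N$ have norm $O(N^{-1/2})$, so $\|\Pi_k(T_N-1)\|_2\le C\sqrt{k/N}$. As $P=(\Pi-P)(T-\Pi)$, the second claim in part 2 follows.

\emph{Step 3: parallel pairs.} Let $\Pi^\perp=\Pi-J_k$. These projections are also nested. By \eqref{eq:Xi} and
\[
\|\E_k\Pi^\perp\Xi\Pi^\perp\|\le\tfrac2k\|P-xJ_k\|^2\le2k^{-5/3},
\]
the increment $\Pi^\perp\Xi\Pi^\perp$ has size $C\sqrt m$. Hence $\|\Pi^\perp P\Pi^\perp\|\lesssim k^{-1/2}$.

Next let $Z^{12}=G^1\Pi G^{2*}$, so that $v_a=Z^{12}_{aa}$ for $a\in I$. By \eqref{eq:R} and \eqref{eq:RR12} the increment of $Z^{12}_{ab}$ is
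\begin{equation}\label{eq:dZ}
\tau_1G^1_{ac}(G^1\Pi'G^{2*})_{cb}+\bar\tau_2(G^1\Pi'G^{2*})_{ac}\overline{G^2_{bc}}+\zeta\,G^1_{ac}\overline{G^2_{bc}} .
\end{equation}
Taking $a=b\in I$ gives the increment of the vector $v$. It has norm $O(\sqrt m)$, and its mean is $k^{-1}P(v-\one)$ up to a vector of norm $O(m/\sqrt k)$. Put $\tilde v=\Pi^\perp v=v-x\one$. Then
\[
\Pi^\perp P(v-\one)=(x-1)\tilde v+\Pi^\perp P\tilde v,
\]
and $\|\tilde v\|\le k^{1/6}$, $\|\Pi^\perp P\tilde v\|\le k^{-1/6}$ by \eqref{eq:apriori}. Therefore $\tilde v'=(\Pi^\perp)'(\varrho_k\tilde v+\Delta_k)$, where
\begin{equation}\label{eq:varrho}
\varrho_k=1+(x-1)/k
\end{equation}
and $\Delta_k$ has size $C\sqrt{km}\lesssim1$. Since $\tilde v=0$ at stage $N$, we get $\|\tilde v\|\lesssim1$. The column sums of $P$ are the row sums for the transposed pair. Thus $\|\Pi^\perp PJ_k\|$ and $\|J_kP\Pi^\perp\|$ are $\lesssim k^{-1/2}$. This proves the first claim in part 2 and the third bound in \eqref{eq:apriori}.

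For arbitrary sites $a,b$, the increment \eqref{eq:dZ} has $\ell^2$ norm $O(\sqrt m)$, because $\sum_{c\in I}(|Z^{12}_{cb}|^2+|Z^{12}_{ac}|^2)\le C$ by unitarity of $W^1$ and $W^2$. Its mean is $k^{-1}[(x-1)Z^{12}_{ab}+O(\sqrt m\|\tilde v\|+m)]$. Hence
\begin{equation}\label{eq:Z12}
Z^{12}_{ab}-\pi_k\delta_{ab}\lesssim k^{-1/2},\qquad\text{where }\pi_k=z_1\bar z_2\prod_{j>k}\varrho_j .
\end{equation}
The scalars $x$ and $\pi_k$ are the same for the transposed pair.

\emph{Step 4: quartic sums.} Let $h^1,\dots,h^4$ be rows of the matrices $G$ of four systems, and put $y=\sum_{e\in I}h^1_e\bar h^2_eh^3_e\bar h^4_e$. In one step $h^i_e$ becomes $h^i_e+\tau_ih^i_cW^i_{ce}$, and then the term $e=c$ is removed. We expand in the $\tau$'s.
\begin{itemize}
\item A first-order term is $\tau_ih_c^i(W^if)_c$ or its conjugate, where $\|f\|\le2m$ and $f$ does not depend on $c$. It is centered, with $\ell^2$ norm $O(m^{3/2})$.
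\item A second-order term is $O(m|h_c^ih_c^j|)$, so its $\ell^2$ norm is $O(m^{3/2})$. It is centered unless $i$ and $j$ have opposite parity.
\item The terms of higher order have $\ell^1$ norm $O(m^{3/2})$.
\item The removed term is $(1+O(\sqrt m))h^1_c\bar h^2_ch^3_c\bar h^4_c$, again of $\ell^2$ norm $O(m^{3/2})$.
\end{itemize}
Write $P^{ij}=W^i\circ\overline{W^j}$, and let $\{i,i'\}=\{1,3\}$ and $\{j,j'\}=\{2,4\}$. We obtain
\begin{equation}\label{eq:quartic}
y'=\Big(1-\frac1k\Big)y+\frac1k\sum_{i\in\{1,3\}}\sum_{j\in\{2,4\}}\sum_{c,e\in I}h^i_c\bar h^j_c\,P^{ij}_{ce}\,h^{i'}_e\bar h^{j'}_e+\Delta_k,
\end{equation}
where $\Delta_k$ has size $Cm^{3/2}$. The vectors $(h^i_c\bar h_c^j)_{c\in I}$ have norm $O(\sqrt m)$.

Take all four $h^i$ equal. Then $x=1$, and by \eqref{eq:apriori} each sum over $c,e$ equals $(1+o(1))/k$. Hence $y_K\le C_0^4/N+5/K$, which proves the second bound in \eqref{eq:apriori}. By that bound for $G$ and $G^T$, the centered increment $\tau G_{ac}G_{cb}$ has $\ell^2$ norm $Ck^{-1/2}$. So $|G_{ab}|\le C(\log N)^3k^{-1/2}$, which proves the first bound. The process therefore does not stop.

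For part 3, let $h^1,\dots,h^4$ be the rows $a,a',b,b'$ of $G^1,G^2,(G^1)^T,(G^2)^T$. The pairs $(i,j)=(1,2),(3,4)$ are parallel. The pairs $(1,4),(3,2)$ are parallel exactly when $\beta=1$. By part 2 and \eqref{eq:Z12}, the triple sum in \eqref{eq:quartic} equals
\[
2x\pi_k^2k^{-1}\big(\delta_{aa'}\delta_{bb'}+1_{\beta=1}\delta_{ab'}\delta_{ba'}\big)
\]
up to an error $\lesssim k^{-3/2}+(kN)^{-1/2}$. Define $\mathsf y_N=0$ and $\mathsf y_{k-1}=(1-1/k)\mathsf y_k+2x\pi_k^2k^{-2}$. Now apply Lemma~\ref{lem:mart} to the difference in part 3, whose initial value is $O(1/N)$.
\end{proof}

\subsection{Transport of observables.}

From now on all systems are multiples of $S$. Given two of them, the \emph{transport} of a matrix $A$ on $I_{k_0}$ is defined by $A'=R^{1*}AR^2$. By \eqref{eq:R}, for any $N\times N$ matrix $A$ the matrices
\[
A^{12}_k:=\Pi G^{1*}AG^2\Pi
\]
are the transport of $A^{12}_N=\bar z_1z_2S^*AS$.

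\begin{prop}\label{prop:transport}
Fix the energies, and let $k\ge K_*$.
\begin{enumerate}
\item If $A_{k_0}$ is known at stage $k_0\ge k$, then its transport satisfies $\|A_k\|_2\prec\|A_{k_0}\|_*$.
\item Let $B_1,\dots,B_j$, $j\le4$, be deterministic real diagonal matrices with $\|B_i\|_*\le1$. Then
\[
\Tr\big[(B_1)^{12}_k(B_2)^{23}_k\cdots(B_j)^{j1}_k\big]=\Tr[B_1\cdots B_j]+O_\prec(k^{-1/4}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Normalize $\|A_{k_0}\|_*\le1$. Let $\rho(A)$ be the largest Euclidean norm of a row, a column or the diagonal of $A$, and suppose that $\rho(A_{k_0})\le\rho_0$. We may always take $\rho_0=1$. For the matrices in part 2, Assumption~\ref{ass} allows $\rho_0\lesssim N^{-1/2}$. Fix a small $\epsilon>0$ and stop when $\|A\|_2$ exceeds $\Theta=N^\epsilon$. We first show that, up to this time and with overwhelming probability,
\begin{equation}\label{eq:rho}
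\rho(A_k)\lesssim\rho_k:=\big(\rho_0\Theta+k^{-1/2}\Theta^2\big)^{1/2}.
\end{equation}
We follow an entry or a column only while its indices are open.

\emph{Entries.} We have
\begin{equation}\label{eq:dA}
A'_{ab}-A_{ab}=\bar\tau_1\overline{W^1_{ca}}A_{cb}+\tau_2A_{ac}W^2_{cb}+\bar\tau_1\tau_2\overline{W^1_{ca}}A_{cc}W^2_{cb}.
\end{equation}
The first two terms are centered with $\ell^2$ norm $O(\sqrt m\Theta)$, and the third has $\ell^1$ norm $O(\sqrt m\Theta)$. So $A_{ab}\lesssim\rho_0+k^{-1/2}\Theta$.

\emph{Rows and columns.} Put $w=Ae_a+\tau_2W^2_{ca}Ae_c$. By \eqref{eq:RR},
\[
\|A'e_a\|^2=\|w\|^2+2\re\big[\tau_1\bar w_c(W^1w)_c\big].
\]
The part of the increment that is linear in the $\tau$'s is $2\re[\tau_2W^2_{ca}(A^*A)_{ac}+\tau_1\bar A_{ca}(W^1A)_{ca}]$. It is centered, and by the bound on the entries its $\ell^2$ norm is $\lesssim\rho_k^2$. Every other term contains $W^2_{ca}$ and two factors of $\ell^2$ norm at most $\Theta$, so it has $\ell^1$ norm $O(\sqrt m\Theta^2)$. Hence $\|Ae_a\|\lesssim\rho_k$. For the rows consider $A^*$.

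\emph{Trace.} By \eqref{eq:RR12}, the increment of $\Tr A$ is $O(\|Ae_c\|+\|A^*e_c\|)$, and its mean is
\[
\frac1k\sum_cA_{cc}\frac{\bar v_c-1}{1-\bar P_{cc}}=\frac1k\Big[(\bar x-1)\Tr A+O\big(\Theta\|\tilde v\|+\Theta\big)\Big].
\]
Since $\|\tilde v\|\lesssim1$, Lemma~\ref{lem:mart} with the conjugates of \eqref{eq:varrho} gives $\Tr A\lesssim\Theta$.

\emph{Diagonal.} Let $\mathsf a=(A_{bb})_{b\in I}$. By \eqref{eq:dA}, before the coordinate $c$ is deleted, the increment of this vector has $\ell^2$ norm $O(\sqrt m\Theta)$. Its mean is $k^{-1}P^*\mathsf a$ up to a vector of norm $O(m\Theta/k)$. Moreover
\[
\|P^*\mathsf a\|\le k^{-1/2}|\Tr A|+\|P-xJ_k\|\Theta\lesssim k^{-1/2}\Theta .
\]
So $\|\mathsf a\|\lesssim\rho_0+k^{-1/2}\Theta$, and \eqref{eq:rho} is proved.

\emph{Products.} Let $A_1,\dots,A_j$, $2\le j\le4$, now denote transported matrices whose neighbouring systems agree cyclically, all stopped together. By \eqref{eq:RR}, one step inserts $\Pi+\tau E_cW+\bar\tau W^*E_c$ between any two neighbours in $\Tr A_1\cdots A_j$. A term of degree $l\ge1$ in the $\tau$'s and $\bar\tau$'s is a product of $l$ factors $\ip{f,Bf'}$. Here $B$ is a product of $n\ge1$ consecutive $A_i$'s, and each of $f,f'$ is $e_c$ or some $W^*e_c$. Exactly $l$ of these $2l$ vectors are $e_c$. Each factor has the following properties.
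\begin{itemize}
\item Its $\ell^2$ norm is at most $\Theta^n$.
\item If it contains an $e_c$, it is $\lesssim\rho_k\Theta^{n-1}$ for every $c$.
\item If it contains two $e_c$'s, or if it contains one and $n\ge2$, its $\ell^2$ norm is $\lesssim\rho_k\Theta^{n-1}$.
\end{itemize}
The terms with $l=1$, and those with $l=2$ and coefficient $\tau\tau'$ or $\bar\tau\bar\tau'$, are therefore centered with $\ell^2$ norm $\lesssim\rho_k\Theta^{j-1}$. The other terms with $l=2$ have a factor $\ip{e_c,Be_c}$. These terms, and those with $l\ge3$, have $\ell^1$ norm $\lesssim\rho_k\Theta^{j-1}$. Hence the total change of $\Tr A_1\cdots A_j$ down to stage $k$ is $\lesssim\rho_k\Theta^{j-1}$.

For $\Tr AA^*$ this change is $o(\Theta^2)$. So the process never stops, which proves part 1. With $\rho_0\lesssim N^{-1/2}$ we also get part 2 for $j\ge2$.

It remains to treat $j=1$, where $A$ is Hermitian and the two systems agree. By \eqref{eq:RR} the increment of $\Tr A$ is $2\re[\tau(WA)_{cc}]$. From $W'=\Pi'WR$ and \eqref{eq:RR} we get
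\[
W'A'=\Pi'(1+\tau WE_c)\,WA\,(1+\tau E_cW)\Pi' .
\]
So the diagonal of $WA$ has centered increments of $\ell^2$ norm $O(\sqrt m\Theta)$. Initially $WA=zB_1S$, whose diagonal has norm $O(N^{-1/2})$. The diagonal therefore has norm $\lesssim k^{-1/2}\Theta$ at stage $k$. This bounds the $\ell^2$ norm of the centered increment of $\Tr A$, and Lemma~\ref{lem:mart} concludes the proof.
\end{proof}

\subsection{Fourth moments.}

Let $K_1=\lfloor N^{1/2}\rfloor$ and $K_2=\lfloor N^{1/4}\rfloor$, and let $\mathcal C$ be the set of sites closed at stage $K_1$. The \emph{allowed pairings} of $\{1,2,3,4\}$ are $(12)(34)$, $(14)(23)$ and, if $\beta=1$, also $(13)(24)$. For $\mathbf a\in\mathcal C^4$ put
\[
w_{\mathbf a}=\frac1N1(a_1=a_2=a_3=a_4)-\frac1{N^2}\sum_{(ij)(i'j')\text{ allowed}}\delta_{a_ia_j}\delta_{a_{i'}a_{j'}} .
\]
For four systems and $k\le K_1$, define a tensor on $I_k^4$ by
\[
(\mathcal E_k)_{n_1n_2n_3n_4}=\sum_{\mathbf a}w_{\mathbf a}\,\overline{(D^{1/2}G^1)_{a_1n_1}}\,(D^{1/2}G^2)_{a_2n_2}\,\overline{(D^{1/2}G^3)_{a_3n_3}}\,(D^{1/2}G^4)_{a_4n_4}.
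\]
It is known at stage $k$. It measures the failure of Wick's rule at a uniformly chosen site.

\begin{prop}\label{prop:fourth}
For fixed energies, $\|\mathcal E_{K_*}\|_2\prec N^{-1/32}$.
\end{prop}

\begin{proof}
Put $\hat G=D^{1/2}GD^{1/2}$ and $\hat Z=D^{1/2}ZD^{-1/2}$. On $\mathcal C\times\mathcal C$, \eqref{eq:ward} reads $\hat Z=1+\hat G+\hat G^*$. We have
\[
\|\mathcal E_k\|_2^2=\sum_{\mathbf a,\mathbf b}w_{\mathbf a}w_{\mathbf b}\,\hat Z^1_{b_1a_1}\hat Z^2_{a_2b_2}\hat Z^3_{b_3a_3}\hat Z^4_{a_4b_4}.
\]
The sum of $|w_{\mathbf a}|$ with one coordinate fixed is $O(1/N)$. So the terms in which $\mathbf a$ and $\mathbf b$ share a site contribute $O(1/N)$. Let $\Phi_k$ be the sum of the other terms. Their factors are $O(\sqrt m)$, with increments $O(m)$. In particular $\Phi_{K_1}\lesssim1/N$. We claim that the increment of $\Phi$ has size $\lesssim k^{-9/4}$ for $K_2<k\le K_1$.

A first-order term is $\tau(GBG)_{cc}$ or its conjugate, where $|B_{ab}|\le Cm^{3/2}N^{-2}$ and $B$ does not depend on $c$. It is centered. By \eqref{eq:ward}, $\|G\Pi\|^2=\|Z\|\le1+2N\sqrt m$. So the $\ell^2$ norm of this term is at most
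\[
C\sqrt{Nm}\,\|B\|_2\,\|G\Pi\|\le Cm^{9/4}.
\]
The terms of order three and four have $\ell^1$ norm $O(km^{7/2})\lesssim k^{-5/2}$. The second-order terms have $\ell^2$ norm $O(\sqrt k\,m^3)\lesssim k^{-5/2}$, so only their mean remains.

Consider the term in which the factors $i$ and $j$ are replaced by their increments. By \eqref{eq:step} and part 3 of Proposition~\ref{prop:flat}, and since $\mathbf a$ and $\mathbf b$ are disjoint, the product of these two increments has mean $\eta\,\delta_{a_ia_j}\delta_{b_ib_j}$ up to an error $\lesssim k^{-5/2}$. Here $\eta=O(k^{-2})$ does not depend on $\mathbf a,\mathbf b$, and it vanishes unless $(ij)$ belongs to an allowed pairing. The error contributes $\lesssim k^{-7/2}$ to the mean. In the main term we restore the non-disjoint $\mathbf a,\mathbf b$ at a cost $O(|\eta|/N)$. For an allowed pairing $(ij)(i'j')$,
\[
\sum_{a_i=a_j}w_{\mathbf a}=\Big(\frac1N-\frac{|\mathcal C|+2/\beta}{N^2}\Big)\delta_{a_{i'}a_{j'}}=O(N^{-3/2})\,\delta_{a_{i'}a_{j'}} .
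\]
So the main term is $O(|\eta|/N)=O(k^{-4})$. The claim follows, and Lemma~\ref{lem:mart} gives $\|\mathcal E_{K_2}\|_2\prec K_2^{-9/8}$.

Now take a singular value decomposition $\mathcal E_{K_2}=\sum_\mu s_\mu A_\mu\otimes B_\mu$, separating $(n_1,n_2)$ from $(n_3,n_4)$. The families $(A_\mu)$ and $(B_\mu)$ are orthonormal bases of the $K_2\times K_2$ matrices, so $\sum_\mu|\Tr A_\mu|^2=\sum_\mu|\Tr B_\mu|^2=K_2$. Also $\sum_\mu s_\mu\le K_2\|\mathcal E_{K_2}\|_2$. By \eqref{eq:R}, $\mathcal E_{K_*}$ is obtained by transporting every $A_\mu$ and $B_\mu$. Part 1 of Proposition~\ref{prop:transport} gives
\[
\|\mathcal E_{K_*}\|_2\prec\sum_\mu s_\mu\big(2+|\Tr A_\mu|^2+|\Tr B_\mu|^2\big)\le4K_2\|\mathcal E_{K_2}\|_2\prec K_2^{-1/8}.\qedhere
\]
\end{proof}

\section{From Open Sites to Eigenvectors: Proof of Theorem~\ref{thm:eth}}\label{sec:eigen}

\subsection{Preliminaries.}

Put $\lambda_i=N\theta_i\in\R/2\pi N\Z$. The next lemma uses the argument of Combes, Germinet and Klein \cite{CGK}.

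\begin{lem}\label{lem:count}
Almost surely the spectrum of $U$ is simple. The largest number of $\lambda_i$ in an arc of length one is $\prec1$.
\end{lem}

\begin{proof}
Let $n$ be the number of $\lambda_i$ in an arc $\mathcal J$. Then $n=\sum_a\mu_a$, where $\mu_a=\sum_{\lambda_i\in\mathcal J}|u_i(a)|^2$. For $|z|<1$, the entry $((1-zU)^{-1})_{aa}$ is analytic in $D_{aa}$ on the closed unit disc and equals $1$ at $D_{aa}=0$. So the average of $\mu_a$ over $\phi_a$ is $|\mathcal J|/2\pi N$. Let $n_a$ be the count after $\phi_a$ is resampled. This is a rank-one change, so $n-1\le n_a$ by interlacing. With $(n)_j$ the falling factorial,
\[
\E(n)_j\le\sum_a\E\big[\mu_a\,(n_a)_{j-1}\big]=\frac{|\mathcal J|}{2\pi}\E(n)_{j-1}.
\]
Thus $\E(n)_j\le(|\mathcal J|/2\pi)^j$. Both claims follow by covering the circle with arcs.
\end{proof}

We need three observations.

\emph{Random energies.} Write $G_k(z)$ for the matrix $G$ of the system $zS$. Apply Proposition~\ref{prop:flat} on a net of energies of mesh $N^{-C}$. At these points $\|G_k\|\le N$. By a Neumann series, $G_k(z)$ then exists on the whole unit circle, and its Lipschitz constant is polynomial in $N$. The same is true of every quantity estimated below. Indeed, by \eqref{eq:R} the product of the $R$'s from stage $k_0$ to stage $k$ equals $W_{k_0}^*G_k\Pi_k$. So, for $C$ large, bounds proved for fixed energies hold for all energies at once.

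\emph{Eigenvectors.} With $z_i=e^{-\ii\theta_i}$, the eigenvalue equation is $((z_iS)^*-D)u_i=0$. Hence
\begin{equation}\label{eq:rep}
\sqrt Nu_i=G_k(z_i)\,\xi_{i,k},\qquad\xi_{i,k}=\sqrt ND\Pi_ku_i .
\end{equation}
Since $G\Pi$ is injective on $I$, \eqref{eq:R} gives $\xi_{i,k}=R\,\xi_{i,k-1}$. Therefore $\ip{\xi_{i,k},A_k\xi_{j,k}}$ is constant along a transport at the energies $z_i,z_j$.

\emph{Choice of the order.} Suppose that an event depending on $D$ and on the order of the sites has overwhelming probability. Then, with overwhelming probability, $D$ is such that more than half of all orders belong to the event. For such $D$ and any nonnegative function of the order, there is an order in the event at which the function is at most twice its mean.

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
We may assume $\Tr A=0$. By \eqref{eq:rep},
\[
N|\ip{u_i,Au_j}|\le\|A^{12}_{K_*}\|_2\,\|\xi_{i,K_*}\|\,\|\xi_{j,K_*}\|
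\]
at the energies $z_i,z_j$. The first factor is $\prec\|A\|_2$ by Proposition~\ref{prop:transport}. The mean of $\|\xi_{i,K_*}\|^2+\|\xi_{j,K_*}\|^2$ over the order is $2K_*$. Choosing the order gives $N|\ip{u_i,Au_j}|\prec N^\gamma\|A\|_2$, and $\gamma$ is arbitrary. For the last claim take $A=E_a$.
\end{proof}

\subsection{Wick's rule and spectral windows.}

Define
\[
\mathsf W(i,j,k,l)=\frac1N\sum_a\overline{\psi_i(a)}\psi_j(a)\overline{\psi_k(a)}\psi_l(a).
\]

\begin{prop}\label{prop:wick}
For all indices, $\mathsf W(i,j,k,l)=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}+1_{\beta=1}\delta_{ik}\delta_{jl}+O_\prec(N^{-1/32})$.
\end{prop}

\begin{proof}
By \eqref{eq:rep}, the sum $\sum_{\mathbf a}w_{\mathbf a}\overline{\psi_i(a_1)}\psi_j(a_2)\overline{\psi_k(a_3)}\psi_l(a_4)$ is the contraction of $\mathcal E_{K_*}$ with four vectors $\xi$ of norm $\prec K_*^{1/2}$. By Proposition~\ref{prop:fourth} it is $\prec N^{2\gamma-1/32}$. Extending the sums from $\mathcal C$ to all sites costs $O_\prec(N^{-1/2})$. Now use the orthogonality of the $\psi$'s, which are real if $\beta=1$.
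\end{proof}

Fix $0<\nu<1/32$ and let $L$ be of order $N^\nu$. For an arc $\mathcal J$ of length $L$ put
\[
\Gamma=\Gamma_{\mathcal J}=\frac{2\pi}L\sum_{\lambda_j\in\mathcal J}\psi_j\psi_j^* .
\]
This matrix has rank of order $L$ only, but it acts like the identity in the directions that we need.

\begin{prop}\label{prop:window}
Let $A,B$ be deterministic real diagonal matrices with $\|A\|_*,\|B\|_*\le1$. Then for all $\mathcal J$, $i$ and $j$,
\[
\ip{A\psi_i,(\Gamma-1)B\psi_j}\prec L^{-1/32},\qquad\Tr A(\Gamma-1)\prec L^{-1/32}.
\]
\end{prop}

\begin{proof}
Let $K=\lceil L^{1/4}\rceil$, $q=\sqrt NAu_i$ and $q'=\sqrt NBu_j$. For $|z|\le1$ put
\[
H_k(z)=(1-zSD_k)^{-1},\qquad Z_k(z)=H_k(z)+H_k(z)^*-1 .
\]
For $|z|=1$ this is the matrix in \eqref{eq:ward}. For $k=0$ and $|z|<1$ it is the Poisson kernel of $U$.

\emph{Step 1: $K$ open sites.} We claim that, uniformly in $|z|\le1$,
\begin{equation}\label{eq:open}
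\ip{q,(Z_K(z)-1)q'}\prec K^{-1/8},\qquad\Tr A(Z_K(z)-1)\prec K^{-1/8}.
\end{equation}
Both functions are harmonic in $z$, so we may assume $|z|=1$. The second bound is then part 2 of Proposition~\ref{prop:transport} with a single matrix. For the first, take three fixed energies and set
\[
Y=A^{13}_KB^{32}_K-(AB)^{12}_K=\Pi G^{1*}A(Z^3-1)BG^2\Pi .
\]
Expand $\Tr YY^*$ and apply part 2 of Proposition~\ref{prop:transport} to each term. The main terms cancel, so $\|Y\|_2\prec K^{-1/8}$. In the same way $\Tr Y\prec K^{-1/4}$ if the first two energies agree.

At the energies $z_i,z_j,z$, the quantity to be bounded is $\ip{\xi_{i,K},Y\xi_{j,K}}$. Transport the traceless part of $Y$ from stage $K$ to stage $K_*$. By part 1 of Proposition~\ref{prop:transport} it contributes $\prec N^\gamma K^{-1/8}$, and $\gamma$ is arbitrary. The remaining contribution is $K^{-1}\Tr Y\cdot N\ip{u_i,\Pi_Ku_j}$. As $\Pi_K$ is independent of $D$, Theorem~\ref{thm:eth} gives $N\ip{u_i,\Pi_Ku_j}\prec K\delta_{ij}+\sqrt K$. We use $\Tr Y\prec K^{-1/4}$ if $i=j$, and $|\Tr Y|\le\sqrt K\|Y\|_2$ otherwise. This proves \eqref{eq:open}.

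\emph{Step 2: no open sites.} Let $|z|=1-\sqrt L/N$, $H=H_0(z)$ and $I=I_K$. Since $H+H^*\ge1$, the block $H_{II}$ has an inverse of norm at most $2$. The Woodbury formula gives
\[
H-H_K(z)=(H-1)\Pi\,(H_{II})^{-1}\,\Pi H .
\]
Put $b_l=(N|1-ze^{\ii\theta_l}|)^{-1}$. By Lemma~\ref{lem:count}, $\sum_lb_l\prec1$ and $\sum_lb_l^2\prec L^{-1/2}$. First,
\[
|\ip{q,(H-H_K)q'}|\le\|\Pi(H-1)^*q\|^2+\|\Pi Hq'\|^2 .
\]
By Theorem~\ref{thm:eth}, $\ip{u_l,q}$ and $\ip{u_l,q'}$ are $\prec N^{-1/2}$. So the mean of the right side over the order is $\prec K\sum_lb_l^2\prec L^{-1/4}$. The same holds with $q$ and $q'$ exchanged. Next,
\[
|\Tr A(H-H_K)|\le2\sqrt K\,\|T_{II}\|_2,\qquad T=HA(H-1)=N\sum_{l,l'}t_{ll'}u_lu_{l'}^*,
\]
where $t_{ll'}\prec b_lb_{l'}$ by Theorem~\ref{thm:eth}. Thus $N^{-2}\|T\|_2^2=\|t\|_2^2\prec1/L$. By Proposition~\ref{prop:wick},
\[
\frac1N\sum_a|T_{aa}|^2\prec|\Tr t|^2+\|t\|_2^2+N^{-1/32}\Big(\sum_{l,l'}|t_{ll'}|\Big)^2\prec\frac1L .
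\]
So the mean of $K\|T_{II}\|_2^2$ over the order is $\prec K^3/L\prec L^{-1/4}$. Choosing the order, we conclude that \eqref{eq:open} also holds with $Z_0(z)$ in place of $Z_K(z)$, for every such $z$.

\emph{Step 3: a sharp window.} Average $Z_0(z)$ over $z=(1-\sqrt L/N)e^{-\ii\lambda/N}$, with $\lambda\in\mathcal J$. The result is $\frac{2\pi N}L\sum_lp_lu_lu_l^*$, where $p_l$ is the Poisson integral of the indicator of $\mathcal J$. It satisfies
\[
|p_l-1(\lambda_l\in\mathcal J)|\le C\min\big(1,\sqrt L/\dist(\lambda_l,\partial\mathcal J)\big).
\]
By Lemma~\ref{lem:count} these differences sum to $O_\prec(\sqrt L)$. By Theorem~\ref{thm:eth}, replacing $p_l$ by the indicator changes the two quantities by $O_\prec(L^{-1/2})$.
\end{proof}

We record the consequences for the vectors of Proposition~\ref{prop:ibp}. For $q,q'\in\mathcal Q_s$ and every $j$,
\begin{equation}\label{eq:forQ}
\|q\|\prec1,\qquad\ip{\psi_j,q}\prec1,\qquad\ip{q,(\Gamma-1)q'}\prec L^{-1/32},\qquad N^{-1}\Tr\Gamma-1\prec L^{-1/32}.
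\end{equation}
The first two bounds follow from Theorem~\ref{thm:eth} and Gaussian tail bounds. For the third, every site $a$ has an index $i$ with $|\psi_i(a)|\ge1$, and then $e_a=E_a\psi_i/\psi_i(a)$. So in Proposition~\ref{prop:window} either vector may be replaced by any $e_a$. This also gives the fourth bound. If $q'$ does not depend on $g_s$, then $\ip{Ag_s,(\Gamma-1)q'}$ is conditionally Gaussian with variance $\sum_aA_{aa}^2|\ip{e_a,(\Gamma-1)q'}|^2\prec L^{-1/16}$. Finally $\|A(\Gamma-1)B\|_*\le2\max_{a,b}|(\Gamma-1)_{ab}|$, and $\ip{g_s,Yg_s}\prec\|Y\|_*$ for every matrix $Y$ independent of $g_s$.

\section{Rotating Two Eigenvectors: Proof of Proposition~\ref{prop:ibp}}\label{sec:rotate}

\subsection{Preliminaries.}

Choose $L$ of order $N^\nu$ such that $2\pi N/L$ is an integer, and cut $\R/2\pi N\Z$ into arcs at the multiples of $L$. The arcs containing $\lambda_1,\dots,\lambda_p$ are \emph{marked}. Call a quantity \emph{negligible} if it is $\prec L^CN^{-1/32}$ with an absolute constant $C$. We take the absolute constant $\nu$ so small that all negligible quantities below are $\prec1/L$.

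For $X\in\R^N$ write $\partial_X=\sum_bX_b\,\partial/\partial\phi_b$ and $X_{mj}=\ip{\psi_m,\diag(X)\psi_j}$. The matrix $\hat U=D^{1/2}SD^{1/2}$ satisfies $\partial_X\hat U=\frac\ii2(\diag(X)\hat U+\hat U\diag(X))$. First-order perturbation theory gives
\begin{equation}\label{eq:pert}
\partial_X\lambda_j=X_{jj},\qquad\partial_X\psi_j=\sum_{m\ne j}h_{jm}X_{mj}\psi_m,\qquad h_{jm}=\frac1{2N}\cot\frac{\lambda_j-\lambda_m}{2N}.
\end{equation}
For $\beta=2$, another local choice of eigenvectors adds an imaginary multiple of $\psi_j$ to $\partial_X\psi_j$. This has no effect once we average over the uniform phases of the eigenvectors, so we always compute with \eqref{eq:pert}. The \emph{inner} part of the derivative consists of $\partial_X\lambda_j$ and the terms with $\lambda_m$ in the arc of $\lambda_j$. The other terms form the \emph{outer} part.

The inner part has small denominators. We cannot discard the event that two eigenvalues are close, since it is much more likely than the events we study. Instead we prescribe the inner part exactly.

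Let $\mathcal H$ be the real Hilbert space of Hermitian matrices, real if $\beta=1$, that are indexed by the eigenvalues in the marked arcs and are block diagonal with one block per arc. Its dimension is $\prec L^2$. Define $\mathcal D:\R^N\to\mathcal H$ by $(\mathcal DX)_{mj}=X_{mj}$ within each block. Put $\mathcal M=N^{-1}\mathcal D\mathcal D^*$. Then
\[
(\mathcal D^*B)_b=\sum_{k,l}B_{kl}\psi_k(b)\overline{\psi_l(b)},\qquad(\mathcal MB)_{mj}=\sum_{k,l}\mathsf W(m,j,l,k)B_{kl}.
\]
By Proposition~\ref{prop:wick}, $\|\mathcal M-\mathcal M_0\|_2$ is negligible, where $\mathcal M_0B=\frac2\beta B+(\Tr B)1$. Note that $\mathcal M_0\ge1$.

Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. With $t$ ranging over the endpoints of the marked arcs, set
\[
\chi_1=\prod_t\prod_{m=1}^N\chi_0\big(L\dist(\lambda_m,t)\big),\qquad\chi=\chi_1\cdot\Big(1-\chi_0\big(8\|\mathcal M-\mathcal M_0\|_2^2\big)\Big).
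\]
With overwhelming probability the second factor is $1$ and has zero derivative. Where $\chi\ne0$ we have $\mathcal M\ge1/2$. There, if $\lambda_j$ lies in a marked arc, Lemma~\ref{lem:count} also gives
\begin{equation}\label{eq:outer}
|h_{jm}|\le L\ \text{ for outer }m,\qquad\sum_{m\text{ outer}}|h_{jm}|\prec L .
\end{equation}

\subsection{The vector field.}

Let $Y$ be a constant anti-Hermitian matrix with the block structure of $\mathcal H$, real if $\beta=1$, with zero diagonal and entries bounded by $1$. Define $B\in\mathcal H$ by $B_{mj}=Y_{mj}/h_{jm}$ for $m\ne j$ and $B_{jj}=0$. Its entries are $O(L)$. Put
\[
\tilde B=\mathcal M^{-1}B,\qquad X=N^{-1}\mathcal D^*\tilde B .
\]

\begin{lem}\label{lem:field}
Where $\chi\ne0$, every $\lambda_j$ in a marked arc satisfies
\[
\partial_X\lambda_j=0,\qquad\partial_X\psi_j=\sum_mY_{mj}\psi_m+\sum_m\epsilon_{mj}\psi_m .
\]
The quantities $\sum_m|\epsilon_{mj}|$, $\partial_X\chi$ and $\dv X=\sum_b\partial X_b/\partial\phi_b$ are negligible. They are also bounded deterministically by a power of $N$, however small the gaps inside the arcs are.
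\end{lem}

\begin{proof}
By construction $\mathcal DX=B$. With \eqref{eq:pert} this gives the two formulas, where $\epsilon_{mj}=h_{jm}X_{mj}$ for outer $m$ and $\epsilon_{mj}=0$ otherwise. For arbitrary indices,
\[
X_{mj}=\sum_{k,l}\mathsf W(m,j,l,k)\tilde B_{kl}.
\]
The matrix $\tilde B-\frac\beta2B$ is negligible, and hence so is the diagonal of $\tilde B$. Proposition~\ref{prop:wick} also shows that
\begin{equation}\label{eq:mixed}
\mathsf W(m,j,l,k)\prec N^{-1/32}\quad\text{if exactly one of the pairs }(\lambda_m,\lambda_j),\ (\lambda_l,\lambda_k)\text{ lies in a single arc}.
\end{equation}
By \eqref{eq:outer} and \eqref{eq:mixed}, $\sum_m|\epsilon_{mj}|$ is negligible. If $\lambda_m$ lies outside the marked arcs, then $\partial_X\lambda_m=X_{mm}$ equals $\Tr\tilde B$ up to a negligible error, so it is negligible. Therefore $\partial_X\chi$ is negligible.

We next show that the inner part of $\dv X$ vanishes exactly. Let $\Psi$ be the matrix whose columns are the $\psi_j$ in the marked arcs. For $E\in\mathcal H$ let $O(E)$ be the anti-Hermitian matrix with entries $h_{jm}E_{mj}$ off the diagonal and zero on it. Let $\dot B(E)$ be the variation of $B$ when each $\lambda_j$ varies by $E_{jj}$. The inner part of $\partial/\partial\phi_b$ changes $\Psi$ by $\Psi O(E)$ and $B$ by $\dot B(E)$, where $E=\mathcal De_b$.

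As a function of $(\Psi,B)$, the vector $X$ is invariant under $(\Psi,B)\mapsto(\Psi V,V^*BV)$ for block diagonal unitary $V$, real if $\beta=1$. So the inner derivative of $X$ is
\[
N^{-1}\mathcal D^*\mathcal M^{-1}\mathcal L\mathcal De_b,\qquad\text{where}\quad\mathcal L(E)=[O(E),B]+\dot B(E).
\]
The inner part of the divergence is therefore
\[
\Tr\big(N^{-1}\mathcal D^*\mathcal M^{-1}\mathcal L\mathcal D\big)=\Tr_{\mathcal H}\mathcal L .
\]
If $E$ is diagonal, then $\mathcal L(E)=\dot B(E)$ has zero diagonal. If $E$ is supported on the two entries $(m,j)$ and $(j,m)$, with $m\neq j$, then $\mathcal L(E)_{mj}=O(E)_{mj}(B_{jj}-B_{mm})=0$. So $\Tr_{\mathcal H}\mathcal L=0$.

The outer part of $\dv X$ has two terms. Differentiating $\mathcal D^*$ gives
\[
\sum_{k,l}\tilde B_{kl}\sum_{m\text{ outer}}(h_{km}+h_{lm})\mathsf W(m,m,l,k).
\]
Here $\mathsf W(m,m,l,k)=\delta_{kl}+O_\prec(N^{-1/32})$ and $\tilde B_{kk}$ is negligible, so the sum is negligible. Differentiating $\mathcal M^{-1}$ gives
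\[
-\frac1N\sum_b\big(\mathcal D^*\mathcal M^{-1}(\partial^{\mathrm{out}}_b\mathcal M)\tilde B\big)_b .
\]
In an entry of $\partial_b^{\mathrm{out}}\mathcal M$, one of the four eigenvectors is replaced by eigenvectors from other arcs. These entries are negligible by \eqref{eq:outer}, \eqref{eq:mixed} and $|\psi_m(b)|\prec1$, so this term is negligible too.

None of the final expressions contains an inner $h_{jm}$. The deterministic bounds follow from $\mathcal M\ge1/2$, $|\psi_j(a)|\le\sqrt N$ and the first bound in \eqref{eq:outer}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ibp}.}

Fix $s\le p$ and $q\in\mathcal Q_s$. Put $A=A_l$ if $q=A_l\psi_s$, and $A=0$ otherwise. Let $\omega\in\Omega$, and let $j>p$ be such that $\lambda_j$ lies in the arc $\mathcal J$ of $\lambda_s$. Let $X^{j,\omega}$ be the field of Lemma~\ref{lem:field} for the matrix $Y$ whose only nonzero entries are $Y_{js}=\omega$ and $Y_{sj}=-\bar\omega$. Put $\varphi^{j,\omega}=\re(\bar\omega\ip{\psi_j,q})$. We claim that
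\begin{equation}\label{eq:div0}
\E\sum_{j,\omega}\dv\big(\chi F\varphi^{j,\omega}X^{j,\omega}\big)=0 .
\end{equation}
To see this, condition on the Gaussian vectors and insert the factor $\prod\chi_0(|\lambda_k-\lambda_l|/\varsigma)$, taken over all pairs of eigenvalues in a common marked arc. After averaging over the labels and the phases of the eigenvectors, we have a smooth vector field on the torus $(\R/4\pi\Z)^N$. Its divergence integrates to zero. The inserted factor is annihilated by $\partial_X$, so it comes out of the divergence. Now let $\varsigma\to0$, using Lemma~\ref{lem:count} and the deterministic bounds of Lemma~\ref{lem:field}.

Up to the terms $\epsilon_{mj}$, the field $X^{j,\omega}$ moves $\psi_s$ by $\omega\psi_j$, moves $\psi_j$ by $-\bar\omega\psi_s$, and fixes the other vectors among $\psi_1,\dots,\psi_p$. By Lemma~\ref{lem:field}, Theorem~\ref{thm:eth} and \eqref{eq:forQ}, the summand in \eqref{eq:div0} is therefore
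\[
\chi\Big[\varphi^{j,\omega}\re\ip{\nabla_sF,\omega\psi_j}+F\big(\ip{\psi_j,A\psi_j}-\re\ip{\psi_s,q}\big)\Big]+O_\prec(F^\#/L).
\]
Multiply by $2\pi/L$ and sum, using $\sum_\omega\varphi^{j,\omega}\omega=\ip{\psi_j,q}$ and $|\Omega|=\beta$. Restoring the indices $j\le p$ costs $O_\prec(F^\#/L)$. With $\Gamma=\Gamma_{\mathcal J}$, the result is
\[
\chi\Big[\re\ip{\nabla_sF,\Gamma q}+\beta F\big(\Tr A\Gamma-N^{-1}\Tr\Gamma\cdot\re\ip{\psi_s,q}\big)\Big]+O_\prec(F^\#/L).
\]
By Proposition~\ref{prop:window} and \eqref{eq:forQ}, this equals $\chi_1\mathcal A+O_\prec(L^{-1/32}F^\#)$, where
\[
\mathcal A=\re\ip{\nabla_sF,q}+\big(\dv q-\beta\re\ip{\psi_s,q}\big)F .
\]
On the exceptional events all terms are bounded by polynomials in $N$ and the norms of the Gaussian vectors. So \eqref{eq:div0} gives, for every $\epsilon>0$,
\[
|\E[\chi_1\mathcal A]|\le N^\epsilon L^{-1/32}\,\E F^\#+O(N^{-M}).
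\]

It remains to remove $\chi_1$. Adding a constant to all $\phi_a$ preserves their law and the eigenvectors, and translates all $\lambda_m$ together. In $\E[(1-\chi_1)|\mathcal A|]$ we may thus replace $1-\chi_1$ by its average over translations. If $\chi_1\ne1$, then some eigenvalue within $L+1$ of $\{\lambda_1,\dots,\lambda_p\}$ is within $2/L$ of a multiple of $L$. There are $\prec L$ candidates, and each does so for a fraction $4/L^2$ of the translations. The average is therefore $\prec1/L$. Since $\mathcal A\prec F^\#$ by \eqref{eq:forQ}, the proposition follows with $\sigma_0=\nu/40$. \qed

\section{The Kicked Rotor: Proof of Theorem~\ref{thm:rotor}}\label{sec:rotor}

\subsection{The free rotation.}

Let $N$ be odd. Put $f(n)=e^{-\ii\pi(n+\alpha')^2/N}$ and $e^{\ii\vartheta}=-e^{2\pi\ii\alpha'}$, so that $f(n+N)=e^{-\ii\vartheta}f(n)$. Completing the square in \eqref{eq:rotor} gives, with $k=x-y$,
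\[
S^{\mathrm{rot}}_{xy}=\frac{e^{\ii\pi k^2/N}}Ns_k,\qquad s_k=\sum_{n=-k}^{N-1-k}f(n).
\]
These sums satisfy
\[
s_{k+1}-s_k=(1-e^{-\ii\vartheta})f(-k-1),\qquad s_{k-N}=e^{-\ii\vartheta}s_k .
\]
If $\alpha'=1/2$, then $s_k$ is constant. So $S^{\mathrm{rot}}$ is symmetric with entries of modulus $N^{-1/2}$, and Assumption~\ref{ass} holds with $\beta=1$.

For the other values of $\alpha'$ we use the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. It says that $\sum_ne^{2\pi\ii h(n)}=O(1/\delta)$ over any interval on which $h'$ is monotone and stays at distance at least $\delta$ from the integers. We bound the terms within $\sqrt N$ of $N\Z$ trivially. With $s_*=s_{(N-1)/2}$ this gives
\[
s_k=s_*+O(\varepsilon_k),\qquad\varepsilon_k=\frac N{\sqrt N+\min(k,N-k)},\qquad0\le k\le N .
\]
Unitarity means $\sum_{k=0}^{N-1}|s_k|^2=N^2$, and $\sum_k\varepsilon_k^2=O(N^{3/2})$. So $|s_*|\sim\sqrt N$, and the entries of $S^{\mathrm{rot}}$ are $O(N^{-1/2})$. Since $\sum_k\varepsilon_k=O(N\log N)$, Schur's test gives
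\[
\big\|S^{\mathrm{rot}}\circ\overline{S^{\mathrm{rot}}}-N^{-1}|s_*|^2J\big\|=O(N^{-1/2}\log N).
\]
Testing on the constant vector shows that $N^{-1}|s_*|^2$ may be replaced by $1$.

The entries of $S^{\mathrm{rot}}\circ(S^{\mathrm{rot}})^*$ are $N^{-2}s_k\bar s_{-k}$. By the same estimates, this matrix differs by $o(1)$ in norm from the one with entries $N^{-1}e^{\ii\vartheta\operatorname{sgn}(x-y)}$. Its norm therefore tends to that of the Hermitian kernel $e^{\ii\vartheta\operatorname{sgn}(x-y)}$ on $L^2[0,1]$. This kernel has Hilbert--Schmidt norm $1$, so its norm is less than $1$ unless it has rank one. For a Hermitian kernel of rank one, the product of the values at $(x,y)$, $(y,z)$ and $(z,x)$ is real. Here that product is $e^{\ii\vartheta}$ for $x>y>z$, which is not real. So Assumption~\ref{ass} holds with $\beta=2$.

\subsection{The kick.}

Let $N$ be prime, and suppose that $\sum_yn_y\cos(2\pi(y+\alpha)/N)=0$ with integers $n_y$. Put $\xi=e^{2\pi\ii\alpha/N}$ and $w=\sum_yn_ye^{2\pi\ii y/N}$. Then $\xi^2w+\bar w=0$. Since $\xi$ is transcendental and $w$ is algebraic, $w=0$. Since $N$ is prime, all $n_y$ are equal. Conversely, the $N$ cosines do sum to zero.

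By the Kronecker--Weyl theorem, as $\kappa_{\max}\to\infty$ the matrix $D_\kappa$ converges in distribution to a Haar-distributed diagonal unitary matrix of determinant one. Multiplying this matrix by an independent uniform phase produces $D$ and does not change the eigenvectors. By Lemma~\ref{lem:count}, the limiting matrix almost surely has simple spectrum, and there the eigenprojections depend continuously on the matrix. The continuous mapping theorem completes the proof. \qed

\end{document}
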